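\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{remark}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}}

\title{A Short Proof of Integrated Local Energy Decay for Damped Waves on Stationary Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kofroth's theorem that damped waves on stationary, asymptotically flat space-times in $(1+3)$ dimensions satisfy integrated local energy decay under geometric control. The flat Morawetz multiplier is applied at a large scale, where even a large metric perturbation produces a small error. A single compactness argument, covering all time frequencies, then carries the bound down to fixed scales. No escape function is constructed, and no earlier local energy or resolvent estimate is used.
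\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The purpose of this paper is to give a short, self-contained proof of the local energy decay theorem of Kofroth \cite{Kof22} for damped waves on stationary, asymptotically flat space-times.

Integrated local energy estimates go back to Morawetz \cite{Mor68}. Variants of her multiplier give the sharp dyadic estimate on Minkowski space and on its small perturbations (see \cite{Ste05}, \cite{MS06}, \cite{MT12}). For large perturbations, trapped null geodesics are an obstruction (see \cite{Ral69}, \cite{Sbi15}). Metcalfe, Sterbenz, and Tataru \cite{MST20} showed that, for stationary non-trapping operators, the only remaining obstructions are spectral.

Damping can compensate for trapping if it meets every trapped ray. This is the geometric control condition, which originates in the compact setting (see \cite{RT74}, \cite{BLR92}, \cite{Leb96}). It was used in exterior domains by Aloui and Khenissi \cite{AK02}, and for asymptotically Euclidean product metrics by Bouclet and Royer \cite{BR14}. Kofroth \cite{Kof22} proved the integrated estimate for stationary Lorentzian metrics, which may have cross terms. His argument factors the principal symbol into half-waves, builds an escape function in three regions of phase space, corrects it on the elliptic set, and applies the sharp G\r{a}rding inequality. This handles high frequencies. An exterior estimate, the medium frequency Carleman estimates, the low frequency estimate, and an extension procedure for the Cauchy data are taken from \cite{MST20}. The result has since been extended to magnetic potentials \cite{Kof23}, to time-dependent damping by Kleinhenz and McNulty \cite{KM25}, and to non-stationary metrics by Arsenault and Tohaneanu \cite{AT26}. These works also proceed through escape functions, the one in \cite{AT26} being notably more explicit, and they build on the framework of \cite{MST20}.

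We replace this scheme with one multiplier identity and one compactness argument on a ball. The outside results that we need are textbook ones: Hardy's inequality, basic elliptic theory (including unique continuation from an open set), the semiclassical calculus and the existence of defect measures, and solvability of the Cauchy problem.

The individual tools are well known. Our multiplier is a standard smoothing of Morawetz's. Taking a supremum over a family of multipliers indexed by a scale is done in \cite{PV99}, in Rodnianski's appendix to \cite{Ste05}, and in \cite{MS06}. High frequency estimates by contradiction and defect measures come from \cite{Leb96} and \cite{Bur02}; see \cite{AK02} and \cite{Roy11} for damped problems on unbounded domains. Pairing compactness with unique continuation is classical in control theory (see \cite{RT74}, \cite{BLR92}), and the damping term is treated as a forcing term in \cite{KM25}. Our contribution is the pair of estimates \eqref{A} and \eqref{B} below, which together remove the need for a separate analysis near spatial infinity in each frequency regime.

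\subsection{Problem Setup and Main Results}
Let $g$ be a smooth Lorentzian metric of signature $(-+++)$ on $\R_t\times\R^3_x$ which is \emph{stationary}, that is, independent of $t$. Let $a\in C^\infty(\R^3)$ be non-negative. As in \cite{Kof22}, we require $a$ to be positive on some non-empty open set. The associated \emph{damped wave operator} is
\[
P=\Box_g+iaD_t=-\partial_\alpha g^{\alpha\beta}\partial_\beta+a\partial_t,\qquad \Box_g=D_\alpha g^{\alpha\beta}D_\beta,\qquad D_\alpha=-i\partial_\alpha .
\]
Repeated Greek indices are summed from $0$ to $3$, and repeated Latin indices from $1$ to $3$. We assume that $\partial_t$ is uniformly time-like and that the time slices are uniformly space-like, so that
\begin{equation}\label{ell}
g^{ij}\xi_i\xi_j\approx|\xi|^2,\qquad -g^{00}\approx 1 .
\end{equation}
Write $\jb{x}=(1+|x|^2)^{1/2}$ and $A_j=\{2^j\le \jb{x}<2^{j+1}\}$ for $j\geq 0$, and let $m$ be the Minkowski metric.

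\begin{definition}\label{AF}
We call $P$ \emph{asymptotically flat} if $\sum_{j\ge0}c_j<\infty$, where
\[
c_j=\max_{\alpha,\beta}\ \sup_{A_j}\Big(|g^{\alpha\beta}-m^{\alpha\beta}|+\jb{x}|\nabla g^{\alpha\beta}|+\jb{x}a\Big).
\]
\end{definition}

The operators in \cite{Kof22} satisfy this condition. There, $a$ has compact support, and the higher derivatives of $g$ are required to decay as well.

\begin{definition}
The \emph{geometric control condition} holds if every null bicharacteristic $(t_s,x_s,\tau_s,\xi_s)$ of $\Box_g$ with $\sup_{s\in\R}|x_s|<\infty$ satisfies $a(x_s)>0$ for some $s\in\R$.
\end{definition}

Fix $T>0$. All space-time norms are taken over the time interval $[0,T]$. With $\partial=(\partial_t,\nabla)$, set
\begin{gather*}
\norm{u}_{LE}=\sup_{j\ge0}\big\|\jb{x}^{-1/2}u\big\|_{L^2([0,T]\times A_j)},\qquad
\norm{u}_{LE^1}=\norm{\partial u}_{LE}+\big\|\jb{x}^{-1}u\big\|_{LE},\\
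\norm{f}_{LE^*}=\sum_{j\ge0}\big\|\jb{x}^{1/2}f\big\|_{L^2([0,T]\times A_j)},\qquad
\norm{f}_{LE^*+L^1_tL^2_x}=\inf_{f=f_1+f_2}\Big(\norm{f_1}_{LE^*}+\norm{f_2}_{L^1_tL^2_x}\Big).
\end{gather*}
Let $\mathcal W_T$ be the space of compactly supported functions in $C^2([0,T]\times\R^3)$. The following statement contains the main theorem of \cite{Kof22}.

\begin{Th}\label{main}
Suppose that the stationary damped wave operator $P$ is asymptotically flat and satisfies \eqref{ell} and the geometric control condition. Then, for all $T>0$ and $u\in\mathcal W_T$,
\begin{equation}\label{LED}
\norm{u}_{LE^1}+\norm{\partial u}_{L^\infty_tL^2_x}\lesssim\norm{\partial u(0)}_{L^2}+\norm{Pu}_{LE^*+L^1_tL^2_x},
\end{equation}
with a constant that depends only on $P$.
\end{Th}

The high frequency theorem of \cite{Kof22} is the same inequality with $\|\jb{x}^{-2}u\|_{LE}$ added to the right-hand side, so it follows too.

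\begin{remark}
The condition $-g^{00}\approx1$ is used throughout \cite{Kof22}, and it is listed explicitly when the theorem is restated in \cite{Kof23}. It cannot be dropped. If it fails, then $g^{00}(x_0)=0$ for some $x_0$, since $g^{00}\to-1$ at infinity. Take $u=\phi(t/\delta^2,(x-x_0)/\delta)$ with $0\neq\phi\in C_c^\infty((0,1)\times\R^3)$. Then $u$ has zero Cauchy data and $\norm{Pu}_{L^1_tL^2_x}\lesssim\delta^{1/2}$, whereas $\norm{\partial_tu}_{L^\infty_tL^2_x}\approx\delta^{-1/2}$ as $\delta\to0$.
\end{remark}

To describe the proof, let $B_\rho=\{|x|<\rho\}$, and define
\[
M_\rho[u]=\int_0^T\!\!\int_{B_\rho}\Big(\rho^{-1}|\partial u|^2+\rho^{-3}|u|^2\Big)\,dx\,dt,\qquad M[u]=\sup_{\rho\ge1}M_\rho[u].
\]
The inclusion $A_j\subset B_{2^{j+1}}$ and summation of a geometric series show that $M[u]\approx\norm{u}_{LE^1}^2$. We collect the acceptable terms in
\[
\I[u]=\norm{\partial u(0)}_{L^2}^2+\norm{Pu}_{LE^*}^2+\norm{Pu}_{LE^*}\norm{u}_{LE^1}.
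\]
The flat Morawetz multiplier at scale $\rho$ will give
\begin{equation}\label{A}
M_\rho[u]\le C_0\big(\I[u]+\varepsilon(\rho)M[u]\big),\qquad \varepsilon(\rho)=\sum_{j\ge0}c_j\min\{1,2^j/\rho\},
\end{equation}
for all $\rho\geq 1$. By dominated convergence, $\varepsilon(\rho)$ decreases to zero as $\rho\to\infty$, however large the perturbation is. The compactness argument will give, for large $R$ and all $\rho>4R$,
\begin{equation}\label{B}
M_R[u]\le 4K_R\,M_\rho[u]+C_{R,\rho}\,\I[u],
\end{equation}
where $K_R$ is \emph{independent of $\rho$}. Choosing first $R$ and then $\rho$ large, one obtains $M[u]\lesssim\I[u]$.

The paper is organized as follows. Section \ref{freq section} proves the fixed frequency estimate behind \eqref{B}. Section \ref{mult section} contains the energy estimate and the proof of \eqref{A}. In Section \ref{final section}, we deduce \eqref{B} and Theorem \ref{main}.

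\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $P$, but never on $T$, on the time frequency $\tau$, or on the function being estimated. Dependence on $R$ or $\rho$ is shown by subscripts. For functions of $x$ alone, $\norm{\cdot}_\rho$ is the norm of $L^2(B_\rho)$.

\section{Frequency Analysis}\label{freq section}

\subsection{Introduction}
At a real time frequency $\tau$, the operator $\Box_g$ and the quantity $M_\rho$ become
\begin{gather*}
L_\tau=D_ig^{ij}D_j+\tau\big(g^{0j}D_j+D_jg^{0j}\big)+\tau^2g^{00},\\
N_\rho(\tau,v)=\rho^{-1}\big(\norm{\nabla v}_\rho^2+\tau^2\norm{v}_\rho^2\big)+\rho^{-3}\norm{v}_\rho^2 .
\end{gather*}
This section is devoted to the following estimate, which involves no boundary or radiation condition.

\begin{prop}\label{fixed}
There is $R_0\ge1$ with the following property. For each $R\ge R_0$ there is $K_R$ such that, for every $\rho>4R$,
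\begin{equation}\label{fixed est}
N_R(\tau,v)\le K_R\,N_\rho(\tau,v)+C_{R,\rho}\big(\norm{L_\tau v}_\rho^2+\norm{\tau av}_\rho^2\big),\qquad \tau\in\R,\quad v\in C^2(\R^3).
\end{equation}
\end{prop}

\begin{remark}
The weights in $N_\rho$ suggest why $K_R$ does not depend on $\rho$. A high frequency wave that avoids the damping travels along escaping rays, so its mass in $B_\rho$ grows at least like $\rho$. At frequency zero, the maximum principle forces the mass to grow at least like $\rho^3$.
\end{remark}

\subsection{Dynamical Framework}
Restricting the principal symbol of $\Box_g$ to $\tau=1$ gives
\[
p(x,\xi)=g^{ij}\xi_i\xi_j+2g^{0j}\xi_j+g^{00},\qquad \Sigma=\{p=0\}\subset T^*\R^3 .
\]
Let $\Phi_s=(x_s,\xi_s)$ be the flow of the Hamilton vector field $H_p$, so that
\[
\dot x^k=2\big(g^{kj}\xi_j+g^{0k}\big),\qquad \dot\xi=-\nabla_xp .
\]
By \eqref{ell}, $\xi$ and $\dot x$ are bounded on each level set of $p$. Thus the flow is complete, and $|\dot x|\le V$ on $\Sigma$ for some $V>0$. The orbits in $\Sigma$ are the projections of the null bicharacteristics with $\tau\equiv1$. By geometric control, each bounded orbit in $\Sigma$ meets $\{a>0\}$.

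As $|x|\to\infty$ in $\Sigma$, asymptotic flatness gives $|\xi|\to1$, $|\dot x|\to2$, and $|\ddot x|\lesssim|\nabla g|=o(|x|^{-1})$. We may therefore fix $R_0\geq 1$ so that $B_{R_0}$ meets $\{a>0\}$ and
\begin{equation}\label{convex}
\frac{d^2}{ds^2}|x_s|^2=2|\dot x_s|^2+2x_s\cdot\ddot x_s>0\qquad\text{on }\Sigma\cap\{|x|\ge R_0\}.
\end{equation}
We need just one fact about the flow. It is a standard uniform version of geometric control (compare \cite{BR14}, \cite{Kof22}, \cite{AT26}).

\begin{Lemma}\label{return}
For each $r\ge R_0$ there is $S>0$ with the following property. If $w\in\Sigma$, $\ell\ge S$, and both $w$ and $\Phi_\ell(w)$ lie in $\{|x|\le r\}$, then $a(x_s(w))>0$ for some $s\in[0,\ell]$.
\end{Lemma}

\begin{proof}
By \eqref{convex}, $|x_s|$ has no local maximum larger than $r$. Hence an orbit segment with both endpoints in $\{|x|\le r\}$ stays in that set. If the lemma failed, the compact set $\Sigma\cap\{|x|\le r,\ a=0\}$ would contain orbit segments whose durations tend to infinity. The entire orbit through a limit point of their midpoints would then lie in the same set, contradicting geometric control.
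\end{proof}

\subsection{Semiclassical Measures}
The next lemma is a local form of the basic properties of defect measures (see \cite[Chapter 5]{Zwo12}). We include the short derivation.

\begin{Lemma}\label{measure}
Let $h_n\to0^+$ and $z_n\in C^2(B_\rho)$. Suppose that $\norm{z_n}_\rho+\norm{h_n\nabla z_n}_\rho$ is bounded and that $\|h_n^2L_{1/h_n}z_n\|_\rho=o(h_n)$. After passing to a subsequence, there is a non-negative Radon measure $\mu$ on $T^*B_\rho$ such that
\begin{enumerate}
\item[(a)] $\supp\mu\subset\Sigma$;
\item[(b)] if $O$ is open and $\Phi_s(O)\subset T^*B_\rho$ for $0\le s\le \ell$, then $\Phi_\ell$ carries $\mu|_O$ to $\mu|_{\Phi_\ell(O)}$;
\item[(c)] $\int\psi|z_n|^2\,dx\to\int\psi(x)\,d\mu$ for every $\psi\in C_c^\infty(B_\rho)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Extend $z_n$ by zero, write $h=h_n$, and let $b^{\mathrm w}=b^{\mathrm w}(x,hD)$ denote the Weyl quantization. Since $(z_n)$ is bounded in $L^2$, \cite[Theorem 5.2]{Zwo12} provides a subsequence and a non-negative Radon measure $\mu$ with $\jb{b^{\mathrm w}z_n,z_n}\to\int b\,d\mu$ for all $b\in C_c^\infty(T^*\R^3)$. We restrict $\mu$ to $T^*B_\rho$.

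The operator $\mathcal L=h^2L_{1/h}$ is symmetric and has semiclassical principal symbol $p$. Given $b\in C_c^\infty(T^*B_\rho)$, put $G=\zeta b^{\mathrm w}\zeta$, where $\zeta\in C_c^\infty(B_\rho)$ equals one near the spatial projection of $\supp b$. The symbol calculus gives, in the $L^2$ operator norm,
\[
G\mathcal L=(bp)^{\mathrm w}+O(h),\qquad ih^{-1}[\mathcal L,G]=(H_pb)^{\mathrm w}+O(h).
\]
Both $\jb{G\mathcal Lz_n,z_n}$ and $\jb{\mathcal LGz_n,z_n}=\jb{Gz_n,\mathcal Lz_n}$ are $o(h)$. Therefore $\int bp\,d\mu=0$ and $\int H_pb\,d\mu=0$. The first identity gives (a). The second shows that $\int b\circ\Phi_{-s}\,d\mu$ is constant in $s\in[0,\ell]$ when $b\in C_c^\infty(O)$, which is (b).

For (c), take $\beta\in C_c^\infty(\R^3)$ equal to one on $B_1$. By (a), for all large $\Lambda$,
\[
\jb{\beta(hD/\Lambda)(\psi z_n),z_n}\to\int\beta(\xi/\Lambda)\psi(x)\,d\mu=\int\psi(x)\,d\mu .
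\]
Moreover, $\norm{(1-\beta(hD/\Lambda))(\psi z_n)}_{L^2}\lesssim\Lambda^{-1}\norm{h\nabla(\psi z_n)}_{L^2}=O(\Lambda^{-1})$ uniformly in $n$. Now let $\Lambda\to\infty$.
\end{proof}

\subsection{Proof of the Fixed Frequency Estimate}

\begin{proof}[Proof of Proposition \ref{fixed}]
Fix $R\ge R_0$.

\step{Step 1: Setting up the Compactness Argument}
Let $\psi\in C_c^\infty(B_{2R})$ be real and equal to one on $B_R$. Pairing $L_\tau v$ with $\psi^2v$, integrating by parts, and using \eqref{ell}, we find that
\[
\norm{\psi\nabla v}_{2R}^2\lesssim_R\norm{L_\tau v}_{2R}\norm{v}_{2R}+\jb{\tau}\norm{v}_{2R}\norm{\psi\nabla v}_{2R}+\jb{\tau}^2\norm{v}_{2R}^2 .
\]
Thus $N_R(\tau,v)\lesssim_R\jb{\tau}^2\norm{v}_{2R}^2+\norm{L_\tau v}_{2R}^2$. It suffices to find $K$, depending only on $R$, such that for every $\rho>4R$,
\begin{equation}\label{reduced}
\jb{\tau}^2\norm{v}_{2R}^2\le K N_\rho(\tau,v)+C_{R,\rho}\big(\norm{L_\tau v}_\rho^2+\norm{\tau av}_\rho^2\big).
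\end{equation}

Suppose that, for some $K>0$ and $\rho>4R$, no constant $C_{R,\rho}$ makes \eqref{reduced} true. We will bound $K$ from above in terms of $R$ alone, which will finish the proof. There are $\tau_n$ and $v_n$ with
\begin{equation}\label{seq}
\jb{\tau_n}\norm{v_n}_{2R}=1,\qquad N_\rho(\tau_n,v_n)\le K^{-1},\qquad \norm{L_{\tau_n}v_n}_\rho+\norm{\tau_nav_n}_\rho\to0 .
\end{equation}
Since $\overline{L_\tau v}=L_{-\tau}\bar v$, we may assume that $\tau_n\ge0$. Passing to a subsequence, $\tau_n\to\tau\in[0,\infty]$.

\step{Step 2: High Frequencies}
Suppose that $\tau=\infty$, and put $h_n=\tau_n^{-1}$ and $z_n=\tau_nv_n$. By \eqref{seq},
\[
\norm{z_n}_{2R}\to1,\qquad \norm{z_n}_\rho^2+\norm{h_n\nabla z_n}_\rho^2\le\rho/K,\qquad\norm{az_n}_\rho\to0,\qquad \|h_n^2L_{1/h_n}z_n\|_\rho=o(h_n).
\]
Let $\mu$ be given by Lemma \ref{measure}, and consider the compact set $W=\supp\mu\cap\{|x|\le2R\}$. Parts (a) and (c) yield
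\[
\mu(W)\ge1,\qquad \mu(T^*B_\rho)\le\rho/K,\qquad\supp\mu\subset\Sigma\cap\{a=0\}.
\]
For $0\le s\le\rho/(2V)$, we have $|x|\le 2R+\rho/2<\rho$ on $\Phi_s(W)$. Part (b), applied to a small neighborhood of $W$, shows that for these $s$,
\begin{equation}\label{transport}
\mu(\Phi_s(W))=\mu(W)\ge1,\qquad\Phi_s(W)\subset\supp\mu\subset\{a=0\}.
\end{equation}
Let $S$ be given by Lemma \ref{return} with $r=2R$. We now count as in the proof of Poincar\'e's recurrence theorem. The sets $\Phi_{kS}(W)$, for integers $0\le k\le\rho/(2VS)$, are pairwise disjoint. Otherwise, some point of $W$ would return to $W$ at a time $\ell\in[S,\rho/(2V)]$. By \eqref{transport}, it would do so without meeting $\{a>0\}$, contrary to Lemma \ref{return}. There are at least $\rho/(2VS)$ of these sets, so
\[
\frac{\rho}{2VS}\le\mu(T^*B_\rho)\le\frac{\rho}{K},\qquad\text{that is,}\qquad K\le2VS .
\]

\step{Step 3: Medium Frequencies}
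Suppose that $\tau<\infty$. The sequence $(v_n)$ is bounded in $H^1(B_\rho)$, so a subsequence converges in $L^2(B_\rho)$ to some $v\in H^1(B_\rho)$. By \eqref{seq},
\begin{equation}\label{limit}
L_\tau v=0\ \text{ and }\ \tau av=0\ \text{ in }B_\rho,\qquad \jb{\tau}\norm{v}_{2R}=1,\qquad\rho^{-3}\norm{v}_\rho^2\le K^{-1}.
\end{equation}
By elliptic regularity, $v$ is smooth. We recall the classical unique continuation theorem (\cite{Aro57}; see also \cite[Theorem 17.2.6]{Hor85}). If a second-order elliptic operator on a connected open set has smooth coefficients and real principal part, then a solution of the homogeneous equation which vanishes on a non-empty open subset vanishes identically. If $\tau>0$, then $v=0$ on $B_\rho\cap\{a>0\}$, and so $v\equiv0$. This contradicts \eqref{limit}.

\step{Step 4: Low Frequencies}
The remaining case is \eqref{limit} with $\tau=0$. The function $\tilde v(y)=v(\rho y)$ satisfies
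\[
\partial_i\big(g^{ij}(\rho y)\partial_j\tilde v\big)=0\ \text{ in }B_1,\qquad\norm{\tilde v}_{L^2(B_1)}^2\le K^{-1}.
\]
Since $|x||\nabla g|$ is bounded, the coefficients are elliptic and Lipschitz on $\{1/4<|y|<1\}$, uniformly in $\rho$. The interior $H^2$ estimate (see \cite[Section 6.3.1]{Eva10}) and the Sobolev embedding of $H^2$ into $L^\infty$ give $|\tilde v|^2\le C_1/K$ on $\{|y|=1/2\}$, with $C_1$ independent of $\rho$. The maximum principle, applied to $\operatorname{Re}(e^{i\theta}\tilde v)$ for each $\theta$, extends this bound to $B_{1/2}$. Since $B_{2R}\subset B_{\rho/2}$,
\[
1=\norm{v}_{2R}^2\le C_1|B_{2R}|/K .
\]

In every possible case, $K\le\max\{2VS,\,C_1|B_{2R}|\}$. This number does not depend on $\rho$, so \eqref{reduced} holds for any larger $K$ and every $\rho>4R$.
\end{proof}

\section{Local Energy Decay}

We now return to the time-dependent problem. Since $P$ has real coefficients, it is enough to treat real-valued $u\in\mathcal W_T$. We write $u_\alpha=\partial_\alpha u$, and $\iint$ denotes the integral over $[0,T]\times\R^3$.

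\subsection{Energy and Morawetz Estimates}\label{mult section}
Set $u^\sharp=|\partial u|+\jb{x}^{-1}|u|$. The definitions of the norms and the Schwarz inequality on each $A_j$ give
\begin{equation}\label{dyadic}
\int_0^T\!\!\int_{A_j}(u^\sharp)^2\,dx\,dt\lesssim2^jM[u],\qquad \iint|Pu|\,u^\sharp\lesssim\norm{Pu}_{LE^*}\norm{u}_{LE^1}\le\I[u].
\end{equation}

\begin{Lemma}\label{energy}
We have $\displaystyle\|u^\sharp\|_{L^\infty_tL^2_x}^2+\iint a\,u_t^2\lesssim\I[u]$.
\end{Lemma}

\begin{proof}
In the product $Pu\,u_t$, the terms containing $g^{0j}$ add up to $-\partial_j(g^{0j}u_t^2)$. Hence
\[
\frac12\frac{d}{dt}\int\big(-g^{00}u_t^2+g^{ij}u_iu_j\big)\,dx+\int a\,u_t^2\,dx=\int Pu\,u_t\,dx .
\]
Integrate in time and apply \eqref{ell}, \eqref{dyadic}, and Hardy's inequality $\norm{u/|x|}_{L^2}\le2\norm{\nabla u}_{L^2}$.
\end{proof}

\begin{prop}\label{morawetz}
Estimate \eqref{A} holds for all $\rho\ge1$, with $C_0$ independent of $\rho$.
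\end{prop}

\begin{proof}
We use the multiplier
\[
Qu=X^ku_k+\omega u,\qquad \omega=(\rho^2+|x|^2)^{-1/2},\qquad X=\omega x .
\]
Note that $|Qu|\le\omega\jb{x}u^\sharp\le u^\sharp$. Direct computation gives
\begin{equation}\label{weights}
\partial_jX^k=\omega\delta_{jk}-\omega^3x_jx_k,\qquad \operatorname{div}X=2\omega+\rho^2\omega^3,\qquad-\Delta\omega=3\rho^2\omega^5 .
\end{equation}
By the product rule,
\begin{equation}\label{identity}
\Box_gu\,Qu=-\partial_\alpha\big(g^{\alpha\beta}u_\beta\,Qu\big)+\tfrac12\partial_k\big(X^kg^{\alpha\beta}u_\alpha u_\beta\big)+J_g,
\end{equation}
where
\[
J_g=g^{j\beta}u_\beta\big(u_k\,\partial_jX^k+u\,\partial_j\omega\big)-\tfrac12\rho^2\omega^3g^{\alpha\beta}u_\alpha u_\beta-\tfrac12X^k(\partial_kg^{\alpha\beta})u_\alpha u_\beta .
\]
We integrate \eqref{identity} and substitute $\Box_gu=Pu-au_t$. The boundary terms at $t=0,T$ are $O(\I[u])$ by Lemma \ref{energy}, and so is $\iint Pu\,Qu$ by \eqref{dyadic}. Writing $J_m$ for the expression $J_g$ with $m$ in place of $g$, we obtain
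\begin{equation}\label{integrated}
\iint J_m\le C\,\I[u]+\iint\big(|J_g-J_m|+|au_t\,Qu|\big).
\end{equation}

By \eqref{weights}, $u_ju_k\partial_jX^k\ge(\omega-\omega^3|x|^2)|\nabla u|^2=\rho^2\omega^3|\nabla u|^2$. It follows that
\[
J_m\ge\tfrac12\rho^2\omega^3|\partial u|^2+\tfrac12\nabla\omega\cdot\nabla(u^2).
\]
We integrate the last term by parts and use that $\omega\approx\rho^{-1}$ on $B_\rho$ to get
\[
\iint J_m\ge\iint\Big(\tfrac12\rho^2\omega^3|\partial u|^2+\tfrac32\rho^2\omega^5u^2\Big)\gtrsim M_\rho[u].
\]

For the error in \eqref{integrated}, observe that $J_g$ is linear in $(g^{\alpha\beta})$ and that
\[
|\nabla X|+\rho^2\omega^3+\jb{x}|\nabla\omega|+\jb{x}^{-1}|X|\lesssim\omega .
\]
On $A_j$ we have $\omega\le\min\{2^{-j},\rho^{-1}\}$, and therefore
\[
|J_g-J_m|+|au_t\,Qu|\lesssim c_j\min\{2^{-j},\rho^{-1}\}\,(u^\sharp)^2 .
\]
By \eqref{dyadic}, the error is $O(\varepsilon(\rho)M[u])$. This proves \eqref{A}.
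\end{proof}

\subsection{Establishing Local Energy Decay}\label{final section}

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps.

\step{Step 1: Proof of \eqref{B}}
Let $R\ge R_0$ and $\rho>4R$. Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[1,\infty)$. Put $\chi(t)=\eta(t)\eta(T-t)$ and $U=\chi u$, extended by zero to an element of $C^2_c(\R^4)$. Let $\widehat U$ be its Fourier transform in time. By stationarity, $\widehat{\Box_gU}(\tau)=L_\tau\widehat U(\tau)$. We apply \eqref{fixed est} to $v=\widehat U(\tau)$ and integrate in $\tau$. Plancherel's theorem gives
\begin{equation}\label{cut}
M_R[U]\le K_RM_\rho[U]+C_{R,\rho}\int_0^T\!\!\int_{B_\rho}\big(|\Box_gU|^2+|aU_t|^2\big)\,dx\,dt .
\end{equation}
Here,
\[
\Box_gU=\chi Pu-\chi au_t+[\Box_g,\chi]u,\qquad aU_t=\chi au_t+a\chi'u .
\]
The squared $L^2_tL^2_x$ norms of $Pu$ and $au_t$ are $O(\I[u])$, the latter by Lemma \ref{energy} and the boundedness of $a$. The functions $[\Box_g,\chi]u$, $a\chi'u$, $u-U$, and $\partial(u-U)$ vanish unless $t$ is within distance one of $0$ or $T$. On $B_\rho$, they are bounded pointwise by $C_\rho u^\sharp$. By Lemma \ref{energy}, their squared norms in $L^2([0,T]\times B_\rho)$ are at most $C_\rho\I[u]$. Hence the integral in \eqref{cut}, $M_R[u-U]$, and $M_\rho[u-U]$ are all at most $C_\rho\I[u]$. Since $M_R^{1/2}$ and $M_\rho^{1/2}$ are seminorms, \eqref{B} follows.

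\step{Step 2: Combining the Two Scales}
Fix $R\ge R_0$ with $C_0\varepsilon(R)\le1/2$. For $r\ge R$, \eqref{A} gives $M_r[u]\le C_0\I[u]+\frac12M[u]$. For $1\le r\le R$, we have $M_r[u]\le R^3M_R[u]$. As $M[u]$ is finite, we conclude that
\[
M[u]\le R^3M_R[u]+2C_0\I[u].
\]
We insert \eqref{B} and then use \eqref{A} once more, now at a scale $\rho>4R$:
\[
M[u]\le4R^3K_RC_0\,\varepsilon(\rho)\,M[u]+C_{R,\rho}\,\I[u].
\]
Since $K_R$ does not depend on $\rho$, we can fix $\rho$ so large that the coefficient of $M[u]$ on the right is at most $1/2$. The choices of $R$ and $\rho$ depend only on $P$, so $\norm{u}_{LE^1}^2\lesssim\I[u]$. Together with Lemma \ref{energy} and Young's inequality, this yields
\begin{equation}\label{almost}
\norm{u}_{LE^1}+\norm{\partial u}_{L^\infty_tL^2_x}\lesssim\norm{\partial u(0)}_{L^2}+\norm{Pu}_{LE^*}.
\end{equation}

\step{Step 3: Forcing in $L^1_tL^2_x$}
Write $Pu=f_1+f_2$ with $f_1\in LE^*$ and $f_2\in L^1_tL^2_x$. Let $B$ be a ball containing the spatial support of $u$. Multiplying by the indicator function of $B$, we may assume that $f_1$ and $f_2$ vanish outside $B$. Then $f_2=Pu-f_1$ belongs to $L^2((0,T)\times B)$, and convergence in that space implies convergence in both $LE^*$ and $L^1_tL^2_x$. It therefore suffices to consider decompositions with $f_2\in C_c^\infty((0,T)\times B)$.

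For $0<s<T$, let $u^s$ be the smooth solution on $[s,T]\times\R^3$ of
\[
Pu^s=0,\qquad u^s(s)=0,\qquad\partial_tu^s(s)=-f_2(s)/g^{00}.
\]
By finite speed of propagation, these solutions are supported in a fixed compact set. By Duhamel's principle, $\tilde u(t)=\int_0^tu^s(t)\,ds$ belongs to $\mathcal W_T$, has zero Cauchy data, and satisfies $P\tilde u=f_2$ and $\partial\tilde u(t)=\int_0^t\partial u^s(t)\,ds$. Minkowski's inequality and \eqref{almost}, translated to $[s,T]$, give
\[
\norm{\tilde u}_{LE^1}+\norm{\partial\tilde u}_{L^\infty_tL^2_x}\lesssim\int_0^T\norm{f_2(s)}_{L^2}\,ds .
\]
Finally, we apply \eqref{almost} to $u-\tilde u$, whose forcing is $f_1$, add the two bounds, and take the infimum over decompositions. This proves \eqref{LED}.
\end{proof}

\begin{remark}
Because Proposition \ref{fixed} is proved by compactness, the constant in \eqref{LED} is not explicit. The hypothesis $a\not\equiv0$ enters only in Step 3 of the proof of that proposition, and stationarity is needed to work one frequency at a time. Thus the argument covers the full setting of \cite{Kof22}, but it does not reprove the undamped results of \cite{MST20} or the extensions in \cite{Kof23}, \cite{KM25}, and \cite{AT26}.
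\end{remark}

\end{document}
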